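\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Y{\mathbb Y}
\newcommand\MM{\mathbb M}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$q$-Jacobi Markov processes]{A short construction of the infinite-dimensional $q$-Jacobi Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


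\begin{abstract}
Olshanski proved that the big $q$-Jacobi symmetric functions are the eigenfunctions of a Feller Markov process on a space of infinite particle configurations. His proof combines a second order analysis of the $N$-particle generators, at configurations with particles at the origin, with the method of intertwining Markov kernels.

We give a short proof that needs neither. The $N$-particle state space is countable. Because of this, adding a generic multiple of $x_1+\dots+x_N$ to a test function moves its minimum to a configuration with no particle at the origin, where the generator is an ordinary jump operator. The resulting inequality passes directly to the limit $N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Six parameters are fixed throughout and omitted from the notation:
$$
q,t\in(0,1),\qquad \be<0<\al,\qquad \ga=\bar\de\in\C\setminus\R.
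$$
We write $\Sym$ for the real algebra of symmetric functions, $\Y$ for the set of partitions, and $P_\la$ for the Macdonald functions with parameters $(q,t)$, see \cite[ch.~VI]{Mac}. The theorem below concerns three objects from Olshanski's papers \cite{Ols-2021b}, \cite{Ols-2025}. Their definitions are recalled in sections \ref{sect3} and \ref{sect4}.

(i) A compact space $\wt\Om$ of finite and infinite particle configurations on $\R\setminus\{0\}$. The algebra $\Sym$ is a dense subalgebra of $C(\wt\Om)$.

(ii) An inhomogeneous basis $\{\Phi_\la:\la\in\Y\}$ of $\Sym$, the \emph{big $q$-Jacobi symmetric functions}. They are large-$N$ limits of Stokman's $N$-variate big $q$-Jacobi polynomials \cite{S}, and $\Phi_\varnothing=1$.

(iii) A probability measure $\MM$ on $\wt\Om$ that makes the $\Phi_\la$ orthogonal. It is the weak limit of the orthogonality measures of Stokman's polynomials.

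\subsection{The main result}

Define an operator $\D_\infty$ on $\Sym$ by $\D_\infty\Phi_\la=v_\la\Phi_\la$, where\footnote{The arXiv text of \cite{Ols-2025} has $t^{\la_i-1}$ in place of $t^{i-1}$, and its introduction drops the factor $q$. These are misprints: the numbers used in the proof there are the eigenvalues of Stokman's operator, which are given by \eqref{eq1.A}. See Remark \ref{rem4.A}.}
\begin{equation}\label{eq1.A}
v_\la:=-\sum_{i\ge1}\left(\frac{\ga\de q}{\al\be}\,t^{1-i}(q^{\la_i}-1)+t^{i-1}(q^{-\la_i}-1)\right).
\end{equation}
Since $\ga\de>0>\al\be$, we have $v_\varnothing=0$ and $v_\la<0$ for $\la\ne\varnothing$. Our purpose is a new proof of the main theorem of \cite{Ols-2025} (Theorems 1.1 and 7.5 there).

\begin{theorem}[see Theorem \ref{thm6.A}]\label{thm1.A}
The operator $\D_\infty$ is closable in $C(\wt\Om)$, and its closure generates a strongly continuous semigroup of positivity preserving contractions fixing the constants. The associated conservative Markov process on $\wt\Om$ has exactly one stationary probability measure, namely $\MM$.
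\end{theorem}

The difficulty is positivity. The only earlier proof known to us, that of \cite{Ols-2025}, has two stages. First, the positive maximum principle is checked for the $N$-particle operators $D_N$. Their coefficients are singular when particles reach $0$. At such configurations one has to bound the quadratic part of the test function, compute constant terms, and decouple the particles at $0$ from the others. Second, the $N$-particle semigroups are lifted to $\wt\Om$ by the intertwining method of Borodin and Olshanski \cite{BO-2012}. This uses the Markov kernels constructed in \cite{Ols-2021a} and the description of their boundary.

We replace both stages by a proof of the inequality
$$
\min(f-rAf)\le\min f,\qquad r>0,
$$
for $A=D_N$ and then for $A=\D_\infty$. It suffices to check it on a dense set of test functions, and for a generic test function the singular configurations are not points of minimum (Lemma \ref{lemma5.B}). So $D_N$ is never computed at those configurations. The inequality also survives uniform limits, so no kernels are needed. The only special results we quote are the two that define the objects in the theorem (Propositions \ref{prop4.A} and \ref{prop4.B}). Both predate \cite{Ols-2025} and are also used there. No result of \cite{Ols-2025} is assumed.

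Several ingredients have precedents. The inequality above is the one in Liggett's definition of a Markov pre-generator \cite[ch.~I, Definition 2.1]{Ligg}. Obtaining an infinite-dimensional Feller semigroup from approximations on an algebra of symmetric functions goes back to Ethier and Kurtz \cite{EK-1981}; see also Borodin--Olshanski \cite{BO-2009} and Petrov \cite{Pet}. Small linear perturbations are a classical way to put an extremum in general position, as in Jensen's lemma \cite[Lemma A.3]{CIL}. The sign check in Lemma \ref{lemma5.A} is essentially \cite[Lemma 5.6]{Ols-2025}, and the vanishing of a first derivative at $0$ is observed in \cite[Lemma 5.3(i)]{Ols-2025}. What appears to be new is that this first order condition, together with countability, removes the singular configurations altogether.

\subsection{Organization of the paper}

Section \ref{sect2} reduces the theorem to the inequality above. Sections \ref{sect3} and \ref{sect4} set up the spaces and the polynomials. The key argument is in section \ref{sect5}, and the limit is taken in section \ref{sect6}.

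\section{Generalities on Feller semigroups}\label{sect2}

Let $E$ be a compact metrizable space. By a \emph{Feller semigroup} we mean a strongly continuous semigroup $\{T(s):s\ge0\}$ of contractions of $C(E)$ that preserve nonnegative functions and satisfy $T(s)1=1$. It is the transition semigroup of a conservative Markov process on $E$ \cite[ch.~4, Theorem 2.7]{EK}. We write $\langle f,M\rangle$ for $\int f\,dM$. A probability measure $M$ is \emph{stationary} if $\langle T(s)f,M\rangle=\langle f,M\rangle$ for all $f$ and $s$.

The next lemma is an easy special case of the Hille--Yosida theory.

\begin{lemma}\label{lemma2.A}
Let $\F\subset C(E)$ be a dense subspace with a linear basis $\{\phi_\la\}$ containing $\phi_\varnothing=1$. Define $A$ on $\F$ by $A\phi_\la=v_\la\phi_\la$, where $v_\varnothing=0$ and all other $v_\la$ are negative. Suppose that
\begin{equation}\label{eq2.A}
\min_E(f-rAf)\le\min_E f\qquad\text{for all $f\in\F$ and $r>0$.}
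\end{equation}

{\rm(i)} The closure of $A$ generates a Feller semigroup, and $T(s)\phi_\la=e^{sv_\la}\phi_\la$.

{\rm(ii)} Exactly one probability measure $M$ satisfies $\langle\phi_\la,M\rangle=0$ for all $\la\ne\varnothing$. It is the only stationary probability measure.
\end{lemma}

\begin{proof}
(i) Define $T(s)$ on $\F$ by the stated formula. The operator $1-rA$ is invertible on $\F$, and by \eqref{eq2.A} its inverse does not lower the minimum of a function. Since $(1-sv_\la/n)^{-n}\to e^{sv_\la}$, the functions $(1-sA/n)^{-n}f$ converge uniformly to $T(s)f$ for every $f\in\F$. Applying this to $f$ and $-f$ gives
\begin{equation}\label{eq2.B}
\min f\le T(s)f\le\max f.
\end{equation}
So $T(s)$ extends to a contraction of $C(E)$ that still satisfies \eqref{eq2.B}. The semigroup law and strong continuity are clear on $\F$ and extend by density. The generator $G$ of this Feller semigroup is a closed extension of $A$, and $(1-G)^{-1}$ is bounded. As $(1-G)\F=\F$ is dense, $G$ is the closure of $A$.

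(ii) For $f\in\F$, let $c(f)$ be the coefficient of $\phi_\varnothing$ in $f$. Then $T(s)f\to c(f)$ as $s\to\infty$, so $\min f\le c(f)\le\max f$. By density and the Riesz theorem, $c(f)=\langle f,M\rangle$ for a unique probability measure $M$. A probability measure $M'$ is stationary if and only if $(e^{sv_\la}-1)\langle\phi_\la,M'\rangle=0$ for all $s$ and $\la$, that is, if and only if $M'=M$.
\end{proof}

\section{The spaces $\wt\Om$ and $\wt\Om_N$}\label{sect3}

\subsection{Configurations}

Let $k=(k_1\le k_2\le\cdots)$ and $l=(l_1\le l_2\le\cdots)$ be sequences in the compact set $\{1,2,\dots,\infty\}$. With the product topology, the pairs $(k,l)$ form a compact metrizable space. Put
$$
x^+_m:=\al^{-1}q^{k_m}t^{m-1},\qquad x^-_m:=\be^{-1}q^{l_m}t^{m-1},\qquad q^\infty:=0.
$$
The nonzero numbers $x^\pm_m$ are called \emph{particles}, and the set $X$ of all of them is a \emph{configuration}. It determines $(k,l)$.

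\begin{definition}
$\wt\Om$ is the compact space of all these configurations. Its subsets $\Om_N$ and $\wt\Om_N$ consist of the configurations with exactly $N$ and at most $N$ particles, respectively.
\end{definition}

We shall use three properties.

(a) All particles lie in $[\be^{-1}q,\al^{-1}q]$, and the ratio of two distinct particles of $X$ never lies in $(t,t^{-1})$. Indeed, $|x^\pm_{m+1}|\le t|x^\pm_m|$.

(b) The sets $\wt\Om_1\subset\wt\Om_2\subset\cdots$ are compact and \emph{countable}. Their union is dense in $\wt\Om$, since any $(k,l)$ is the limit of its truncations.

(c) If $Y$ has fewer than $N$ particles, then $Y\cup\{x\}\in\wt\Om_N$ for arbitrarily small $x$ \emph{of either sign}. To see this, replace the first infinite term of $k$, or of $l$, by a large integer.

\subsection{Symmetric functions on configurations}

Let $\Sym(N)$ be the algebra of real symmetric polynomials in $N$ variables. We evaluate them on $\wt\Om_N$ by setting the missing variables equal to $0$. Restriction from $\wt\Om$ to $\wt\Om_N$ then corresponds to the usual projection of $\Sym$ onto $\Sym(N)$.

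\begin{lemma}\label{lemma3.A}
Evaluation identifies $\Sym$ with a dense subalgebra of $C(\wt\Om)$, and $\Sym(N)$ with a dense subalgebra of $C(\wt\Om_N)$.
\end{lemma}

\begin{proof}
The coordinates $x^\pm_m$ are continuous and are $O(t^m)$ uniformly, so the power sums $p_1,p_2,\dots$ are continuous. The values of the elementary symmetric functions determine the entire function $\prod_{x\in X}(1+xz)$, and hence $X$. Density now follows from the Stone--Weierstrass theorem.

For injectivity it suffices to show that a polynomial in $N$ variables is zero if it vanishes at all points $(x^+_1,\dots,x^+_N)$ with $k_1\le\dots\le k_N<\infty$. Once $k_1,\dots,k_{N-1}$ are fixed, $x^+_N$ takes infinitely many values. So the coefficient of each power of the last variable has the same vanishing property in $N-1$ variables, and induction applies.
\end{proof}

\section{Big $q$-Jacobi polynomials and symmetric functions}\label{sect4}

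\subsection{The operator $D_N$ and the polynomials $\varphi_{\la\mid N}$}

Let $S_i^\pm$ denote the substitution $x_i\mapsto q^{\pm1}x_i$, and set
\begin{equation}\label{eq4.A}
D_N:=\sum_{i=1}^N\Big(A_i^+\,(S_i^+-1)+A_i^-\,(S_i^--1)\Big),
\end{equation}
where
\begin{align}
A_i^+&:=-\frac{q}{\al\be}\left(\ga-\frac{t^{N-1}}{x_i}\right)\left(\de-\frac{t^{N-1}}{x_i}\right)\prod_{j\ne i}\frac{x_i-t^{-1}x_j}{x_i-x_j},\label{eq4.B}\\
A_i^-&:=\frac{(\al^{-1}q-x_i)(x_i-\be^{-1}q)}{x_i^2}\,\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.\label{eq4.C}
\end{align}
This is the negative of the operator \cite[(3.8)]{S}, with the four parameters of that paper equal to $\ga t^{1-N}/\al$, $\de t^{1-N}/\be$, $q/\al$, $-q/\be$. Let $\Y(N)$ be the set of partitions with at most $N$ parts, and let
$$
(z;q,t)_\la:=\prod_{(i,j)\in\la}(1-zt^{1-i}q^{j-1}).
$$
We quote two published results.

\begin{proposition}[Stokman {\cite[Proposition 4.2 and Theorem 5.7]{S}}]\label{prop4.A}
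The operator $D_N$ preserves $\Sym(N)$. The big $q$-Jacobi polynomials $\varphi_{\la\mid N}$, $\la\in\Y(N)$, form a basis of\/ $\Sym(N)$ with $\varphi_{\varnothing\mid N}=1$, and
$$
D_N\varphi_{\la\mid N}=v_\la\varphi_{\la\mid N}
$$
with $v_\la$ as in \eqref{eq1.A}. They are orthogonal with respect to a probability measure $\MM_N$ on $\Om_N$.
\end{proposition}

For the last assertion in this form, see \cite[Theorem 5.2]{Ols-2021b}. We need it only to recognize the stationary measure.

\begin{proposition}[Olshanski {\cite[Corollary 3.3]{Ols-2021b}}]\label{prop4.B}
There are real numbers $\pi(\la,\nu)$, independent of $N$ and with $\pi(\la,\la)=1$, such that for $\la\in\Y(N)$ the polynomial $\varphi_{\la\mid N}$ is the image in $\Sym(N)$ of
\begin{equation}\label{eq4.D}
\Phi_{\la\mid N}:=\sum_{\nu\subseteq\la}\frac{(t^N;q,t)_\la}{(t^N;q,t)_\nu}\,\pi(\la,\nu)\,P_\nu\in\Sym.
\end{equation}
\end{proposition}

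In \cite{Ols-2021b} the polynomials are introduced as limits of Koornwinder polynomials. They agree with Stokman's by \cite[Theorem 5.1]{SK}.

\begin{remark}\label{rem4.A}
Formula \eqref{eq1.A} is easy to check. The degree preserving part of $D_N$ is
$$
-\frac{\ga\de q}{\al\be}\,t^{1-N}H_{q,t}-t^{N-1}H_{q^{-1},t^{-1}},\qquad
H_{q,t}:=\sum_{i}\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,(S_i^+-1).
$$
Macdonald's operator $H_{q,t}$ multiplies $P_\la$ by $\sum_it^{N-i}(q^{\la_i}-1)$, and $P_\la$ does not change when $q$ and $t$ are both inverted \cite[ch.~VI, sect.~4]{Mac}.
\end{remark}

\subsection{The symmetric functions $\Phi_\la$}

\begin{definition}[{\cite[sect.~7.1]{Ols-2021b}}; for $t=q$, \cite{Ols-2017}]
The big $q$-Jacobi symmetric functions are
$$
\Phi_\la:=\sum_{\nu\subseteq\la}\pi(\la,\nu)\,P_\nu,\qquad\la\in\Y.
$$
\end{definition}

By triangularity they form a basis of $\Sym$. Given $f=\sum c_\la\Phi_\la\in\Sym$, put $f_N:=\sum c_\la\Phi_{\la\mid N}$, which makes sense for all large $N$. The sum \eqref{eq4.D} is finite and $(t^N;q,t)_\nu\to1$, so
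\begin{equation}\label{eq4.E}
f_N\to f\quad\text{uniformly on $\wt\Om$.}
\end{equation}
The eigenvalues in Proposition \ref{prop4.A} do not depend on $N$, so
\begin{equation}\label{eq4.F}
D_Nf_N=(\D_\infty f)_N\quad\text{on $\wt\Om_N$,}
\end{equation}
where $D_N$ acts on the image of $f_N$ in $\Sym(N)$.

\section{$N$-particle processes}\label{sect5}

In this section $N\ge1$ is fixed, and all minima are taken over $\wt\Om_N$.

\subsection{Minima with $N$ particles}

\begin{lemma}\label{lemma5.A}
If $f\in\Sym(N)$ attains its minimum at $X\in\Om_N$, then $D_Nf(X)\ge0$.
\end{lemma}

\begin{proof}
The particles $x_1,\dots,x_N$ of $X$ are distinct and nonzero, so \eqref{eq4.A} can be evaluated term by term. We show that every term is nonnegative.

First, $A_i^\pm(X)\ge0$. The factors in front of the products in \eqref{eq4.B} and \eqref{eq4.C} are nonnegative because $\al\be<0$, $\de=\bar\ga$, and $x_i\in[\be^{-1}q,\al^{-1}q]$. Each remaining factor equals $(1-t^{\mp1}u)/(1-u)$ with $u=x_j/x_i$. It is nonnegative because $u\notin(t,t^{-1})$ by (a).

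Next, suppose that $x_i$ is the $m$th positive particle; negative particles are treated in the same way. The shift $S_i^\pm$ changes $k_m$ to $k_m\pm1$. If the new sequence $k$ is admissible, then the shifted configuration lies in $\Om_N$, and so $(S_i^\pm-1)f(X)\ge0$. It is inadmissible in only three cases:
\begin{itemize}
\item $k_m$ is raised and $k_{m+1}=k_m$. Then $tx_i\in X$, so $A_i^+(X)=0$.
\item $k_m$ is lowered, $m>1$, and $k_{m-1}=k_m$. Then $t^{-1}x_i\in X$, so $A_i^-(X)=0$.
\item $k_m$ is lowered, $m=1$, and $k_1=1$. Then $x_i=\al^{-1}q$, so $A_i^-(X)=0$.
\end{itemize}
In each of them the term vanishes.
\end{proof}

\subsection{Generic minima have $N$ particles}

Write $p_1=x_1+\dots+x_N$.

\begin{lemma}\label{lemma5.B}
Let $f\in\Sym(N)$. For all but countably many $\eps\in\R$, every point of minimum of $f+\eps p_1$ lies in $\Om_N$.
\end{lemma}

\begin{proof}
Let $Y=\{y_1,\dots,y_n\}$ be a configuration with $n<N$, and consider the polynomial in one variable
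$$
h_Y(x):=f(y_1,\dots,y_n,x,0,\dots,0).
$$
Suppose that $f+\eps p_1$ attains its minimum at $Y$. By (c), we have $h_Y(x)+\eps x\ge h_Y(0)$ for arbitrarily small $x$ of either sign. This forces $\eps=-h_Y'(0)$. Thus each $Y$ excludes a single value of $\eps$, and by (b) there are only countably many $Y$.
\end{proof}

\subsection{The minimum inequality for $D_N$}

\begin{proposition}\label{prop5.A}
For all $f\in\Sym(N)$ and $r>0$,
$$
\min(f-rD_Nf)\le\min f.
$$
\end{proposition}

\begin{proof}
Take $\eps$ as in Lemma \ref{lemma5.B}. Then $g:=f+\eps p_1$ attains its minimum at some $X\in\Om_N$, and Lemma \ref{lemma5.A} gives
$$
\min(g-rD_Ng)\le g(X)-rD_Ng(X)\le g(X)=\min g.
$$
The two outer expressions are continuous in $\eps$, because $p_1$ and $D_Np_1$ are polynomials and hence bounded on $\wt\Om_N$. Let $\eps\to0$ avoiding the countable exceptional set.
\end{proof}

\section{Limit Markov dynamics}\label{sect6}

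\subsection{Markov dynamics on $\wt\Om$}

\begin{theorem}\label{thm6.A}
{\rm(i)} The closure of\/ $\D_\infty$ generates a Feller semigroup $\{T_\infty(s)\}$ on $C(\wt\Om)$. It is the only Feller semigroup with
$$
T_\infty(s)\Phi_\la=e^{sv_\la}\Phi_\la,\qquad\la\in\Y,\quad s\ge0.
$$

{\rm(ii)} The semigroup has a unique stationary probability measure $\MM$. This measure is the weak limit of the $\MM_N$, and the functions $\Phi_\la$ are orthogonal with respect to it.
\end{theorem}

\begin{proof}
(i) Let $f\in\Sym$ and $r>0$, and put $g:=f-r\D_\infty f$. Fix a finite configuration $Y$. For large $N$ we have $Y\in\wt\Om_N$, and $g_N=f_N-rD_Nf_N$ on $\wt\Om_N$ by \eqref{eq4.F}. Proposition \ref{prop5.A} gives
$$
\min_{\wt\Om}g_N\le\min_{\wt\Om_N}g_N\le\min_{\wt\Om_N}f_N\le f_N(Y).
$$
Letting $N\to\infty$ and using \eqref{eq4.E}, we get $\min_{\wt\Om}g\le f(Y)$. Finite configurations are dense, so $\min_{\wt\Om}g\le\min_{\wt\Om}f$. This is condition \eqref{eq2.A} for $\D_\infty$, and Lemma \ref{lemma2.A}(i) applies. Uniqueness holds because $\Sym$ is dense.

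(ii) By Lemma \ref{lemma2.A}(ii) there is a unique stationary probability measure $\MM$, and $\langle f,\MM\rangle=c_\varnothing$ for $f=\sum c_\la\Phi_\la$. Also $\langle f_N,\MM_N\rangle=c_\varnothing$, since $\varphi_{\la\mid N}$ is orthogonal to $1$ for $\la\ne\varnothing$. Therefore
$$
|\langle f,\MM_N\rangle-\langle f,\MM\rangle|=|\langle f-f_N,\MM_N\rangle|\le\Vert f-f_N\Vert\to0.
$$
As $\Sym$ is dense, $\MM_N\to\MM$ weakly. Together with \eqref{eq4.E}, this yields
$$
\langle\Phi_\la\Phi_\mu,\MM\rangle=\lim_{N\to\infty}\langle\Phi_{\la\mid N}\Phi_{\mu\mid N},\MM_N\rangle=0,\qquad\la\ne\mu.
$$
\end{proof}

By (ii), $\MM$ is the measure of \cite[Theorem 6.5]{Ols-2021b} and \cite{Ols-2025}. This proves Theorem \ref{thm1.A}.

\subsection{Concluding remarks}

1. The $N$-particle theorem \cite[Theorem 5.7]{Ols-2025} is recovered as well. By Proposition \ref{prop5.A} and Lemma \ref{lemma2.A}, the closure of $D_N$ generates a Feller semigroup $\{T_N(s)\}$ on $C(\wt\Om_N)$. For fixed $N$, the pair $(\ga t^{1-N},\de t^{1-N})$ is an arbitrary nonreal conjugate pair, so all parameters of that theorem are covered.

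2. The pointwise maximum principle \cite[Proposition 5.2]{Ols-2025} now follows without computation. If $X$ is any point of minimum of $f\in\Sym(N)$ on $\wt\Om_N$, singular or not, then \eqref{eq2.B} gives
$$
D_Nf(X)=\lim_{s\to+0}\frac{T_N(s)f(X)-f(X)}{s}\ge0.
$$
The same argument applies to $\D_\infty$.

3. The existence of $\MM$ and the convergence $\MM_N\to\MM$ were obtained above, not assumed. We have not reproved two further facts, which are not part of Theorem \ref{thm1.A}: that $\MM$ is concentrated on infinite configurations \cite{Ols-2021b}, and that the semigroups are intertwined by Markov kernels \cite{Ols-2025}.

\end{document}
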